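# Sharp limits on the spectral suppression of black hole ringdown tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian pulse of width $\sigma$ and carrier frequency $\nu$ has been found to excite a Price tail reduced by $e^{-\sigma^2\nu^2/2}$. We determine where this law ends and what replaces it. For a pulse centered at tortoise coordinate $x_0\ge0$, the tail coefficient is the sum of two explicit terms, with uniform error bounds. The Gaussian term dominates only for $\sigma^2\nu<x_0+2\pi M$. Beyond this threshold the suppression saturates, and for wide pulses the squared coefficient is a Planck factor times a rational function of $\nu$. The same exponent bounds the whole late-time branch-cut signal. We prove that no envelope suppresses the first two tail coefficients faster than $e^{-2\pi M\nu}$, and that this rate is attained. For Kerr black holes we obtain the corresponding optimal rate in closed form. It grows by less than 7% between zero and extremal spin.

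***Introduction.*** A perturbed black hole (BH) relaxes through quasinormal modes (QNMs) followed by a power-law tail [1,2]. The tail is prominent after eccentric plunges and very weak after quasi-circular ones [3]. León Vega et al. [4] attributed this contrast to the spectrum of the source. For an oscillatory Gaussian they found tail coefficients proportional to $e^{-\alpha^2/2}$, with $\alpha=\sigma\nu$, and confirmed this numerically for distant pulses. Their derivation expands the radial weight about the center of the pulse and requires the higher terms to be small. It leaves open wide pulses, large frequencies and rotating BHs.

More recently, Gupta and Oshita [5] computed the Kerr branch-cut response to far-zone Gaussians, and Casals et al. [7] expanded the Kerr Green's function to high order at late times. Yin et al. [6] showed that the tail of a plunge from the innermost stable circular orbit is exponentially suppressed by spin. These works do not determine how strongly a carrier frequency can suppress the tail.

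We answer this question in linear perturbation theory. The answer is set by a complex branch point of the radius as a function of the tortoise coordinate. In Schwarzschild, this point is already known to control high-frequency reflection [8,9]. We show that it also feeds the zero-frequency response, through a term that the expansion of Ref. [4] misses at every order. Proofs are given in the Supplemental Material.

***Initial data and tail moments.*** We set $2M=1$ unless $M$ is displayed. Let $x=r+\ln(r-1)$, and let primes denote $d/dx$. For $\ell\ge2$ the Regge–Wheeler equation is
$$
\partial_t^2\Psi-\Psi''+V\Psi=0,\qquad V=\Big(1-\frac1r\Big)\Big(\frac{\ell(\ell+1)}{r^2}-\frac3{r^3}\Big).
$$
We take ingoing data
$$
\Psi|_{t=0}=F(x)\equiv E(x)e^{i\nu(x-x_0)},\qquad \partial_t\Psi|_{t=0}=F'. \tag{1}
$$
An *envelope* $E$ is any nonzero, real, smooth function that decays exponentially together with its derivatives. The data of Ref. [4] are the real part of Eq. (1) with $E=e^{-(x-x_0)^2/2\sigma^2}$. The modulus of a complex tail coefficient is the real coefficient maximized over the carrier phase.

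The static solution regular at the horizon is the polynomial
$$
w\propto r^3\,{}_2F_1(2-\ell,\ell+3;5;r),
$$
normalized to leading term $r^{\ell+1}$. Its horizon value $w_H$ is nonzero. Let $\psi(x,s)$ solve $\psi''=(V+s^2)\psi$ with $\psi\sim w_He^{-sx}$ at the horizon. It is holomorphic in $|s|<1/2$, and we write $\psi=w-s\,w_1+O(s^2)$.

Our input from the literature is the branch-cut representation [2,10]
$$
\Psi_{\rm tail}(t,x)=\int_0^{s_0}\varrho(s)\,e^{-st}\,\psi(x,s)\,\mathcal M(s)\,ds,\qquad \mathcal M(s)=\int\psi\,(F'-sF)\,dx, \tag{2}
$$
$$
\varrho(s)=c_\ell\,s^{2\ell+2}\,[1+\varrho_1s+o(s)],\qquad c_\ell=\frac{2(-1)^{\ell+1}}{[(2\ell+1)!!]^2}.
$$
Here $\varrho_1$ is a constant, and $s_0$ is fixed, small, and below the decay rate of $E$. The rest of the signal is exponentially damped in time.

Integration by parts gives $\mathcal M=-I-sJ+O(s^2)$, where
$$
I=\int w'F\,dx,\qquad J=\int(w-w_1')F\,dx. \tag{3}
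$$
The coefficients of $t^{-2\ell-3}$ and $t^{-2\ell-4}$ are therefore
$$
a_{2\ell+3}=-(2\ell+2)!\,c_\ell\,w(x)\,I,\qquad a_{2\ell+4}=-(2\ell+3)!\,c_\ell\,w(x)\,J+q(x)\,I, \tag{4}
$$
with $q$ independent of the data. For $\ell=2$, $w=r^3$ and $a_7=\tfrac{32}5r^3I$. No far-zone approximation has been made.

***Branch-cut tail suppression.*** The function $r(x)$ has a square-root branch point at $x_*=i\pi$, where $r=0$. For a Gaussian envelope define
$$
z=x_0+i\sigma^2\nu,\qquad p=\frac{z-x_*}{\sigma^2},\qquad \Lambda=\frac{|z-x_*|}{\sigma}.
$$
The weight $h\equiv w'=\sum_{n=1}^\ell h_nr^n$ is a polynomial in $r$. With $(p)_j$ the rising factorial, set
$$
H_\ell(p)=e^pp^{-p}\,\Gamma(p)\,S_\ell(p),\qquad S_\ell(p)=\sum_{n=1}^{\ell}h_n\sum_{j=0}^{n+1}\binom{n+1}{j}\frac{(p)_j}{(-p)^j}. \tag{5}
$$
For the quadrupole, $h=3r(r-1)$ and $S_2=-3(p+2)/p^2$. Finally, let $N(\rho)=\rho^{1/2}(1+\rho)^{\ell-1/2}$, and let $\Theta$ be the step function.

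**Theorem 1 (two-term law).** *For a Gaussian envelope with $x_0\ge0$, $\nu>0$, $\sigma^2\nu\ne\pi$ and $\Lambda\ge1$,*
$$
I=\sqrt{2\pi}\,\sigma e^{-\alpha^2/2}\big[h(r(z))+\epsilon_1\big]+\Theta(\sigma^2\nu-\pi)\,F(x_*)\big[H_\ell(p)+\epsilon_2\big], \tag{6}
$$
$$
|\epsilon_1|\le \frac{C}{\Lambda^2}N(\sigma\Lambda),\qquad |\epsilon_2|\le \frac{C}{\Lambda^2|p|}N(1/|p|),
$$
*where $C$ depends only on $\ell$. For $\ell=2$, both errors are $O(\Lambda^{-2})$ relative to the terms they accompany.*

The first term reduces to the result of Ref. [4] when $\sigma,\sigma^2\nu,M\ll x_0$. The second is new, and its size is set by
$$
|F(x_*)|=\exp\!\Big[-\pi\nu-\frac{x_0^2-\pi^2}{2\sigma^2}\Big].
$$
The larger of the two exponentials in Eq. (6) is $e^{-\Phi}$, with
$$
\Phi=\begin{cases}\dfrac{\sigma^2\nu^2}{2}, & \sigma^2\nu\le x_0+2\pi M,\\[2ex] 2\pi M\nu+\dfrac{x_0^2-4\pi^2M^2}{2\sigma^2}, & \sigma^2\nu\ge x_0+2\pi M.\end{cases} \tag{7}
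$$
Every Gaussian pulse thus leaves the $e^{-\alpha^2/2}$ regime once $\nu$ or $\sigma$ is large enough. For $\ell=2$ and $\nu\to\infty$, Stirling's formula gives
$$
|I|\simeq3\sqrt{2\pi}\,\nu^{-3/2}\,|E(x_*)|\,e^{-\pi\nu}. \tag{8}
$$

A small leading coefficient does not by itself imply a small tail, since higher orders could dominate at intermediate times. The next result shows that they carry the same exponent.

**Theorem 2 (full tail).** *For a Gaussian envelope with $x_0\ge0$ and $\nu>0$, let $R=|z-x_*|$ and $P=1+R+\sigma+\sigma^{-1}$. For every $t>R+s_0\sigma^2$,*
$$
|\Psi_{\rm tail}(t,x)|\le C\,P^{n}\,e^{-\Phi}\,(t-R-s_0\sigma^2)^{-2\ell-3}. \tag{9}
$$
*Also $|I|+|J|\le CP^{n}e^{-\Phi}$. The constants $C$ and $n$ do not depend on $t$ or on the pulse.*

***Generality of the limit.*** For wide pulses, the shape of the envelope drops out.

**Theorem 3 (Planck law).** *Let $E(x)=\mathcal E(x/\sigma)$ for any fixed envelope $\mathcal E$. At fixed $\nu>0$,*
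$$
\lim_{\sigma\to\infty}|I|^2=\mathcal E(0)^2\,\frac{2\pi\,|S_\ell(i\nu)|^2}{\nu\,(e^{2\pi\nu}-1)}. \tag{10}
$$

For $\ell=2$ the right-hand side is
$$
\mathcal E(0)^2\,\frac{18\pi(4+\nu^2)}{\nu^5(e^{2\pi\nu}-1)}.
$$
The tail survives even though $\alpha\to\infty$, and it measures the amplitude of the pulse at the BH. In ordinary units the Planck factor is $1/(e^{4\pi M\nu}-1)$. It comes from the Gamma-function identity familiar from Hawking's calculation [11], and we attach no thermodynamic meaning to it.

One might hope to evade the branch point with a better envelope. Choosing $E$ to be a Gaussian divided by $w'$ does restore Gaussian decay of $I$. However, no choice works for $I$ and $J$ together.

**Theorem 4 (optimal rate).** *For every envelope, every $\ell\ge2$ and every observer at fixed $r>2M$,*
$$
\limsup_{\nu\to\infty}\frac1\nu\ln\big(|a_{2\ell+3}|+|a_{2\ell+4}|\big)\ \ge\ -2\pi M. \tag{11}
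$$
*Gaussians with $x_0\ge0$ attain equality.*

No analyticity is assumed, so compactly supported envelopes are included.

***Rotating black holes.*** Let $0<a<M$ and $\Delta=(r-r_+)(r-r_-)$. The tortoise coordinate is now $x=X(r)$, with
$$
X=r+\frac{2M}{r_+-r_-}\Big[r_+\ln\frac{r-r_+}{2M}-r_-\ln\frac{r-r_-}{2M}\Big].
$$
For the Teukolsky field of spin weight $-2$ [12], take ingoing ($+$) or outgoing ($-$) data
$$
(\Psi,\partial_t\Psi)|_{t=0}=(F,\pm F')\,{}_{-2}Y_{2m}.
$$
The $t^{-7}$ coefficient is a nonzero, data-independent factor times the overlap of the data with the static solution (Ref. [7]; see Ref. [13] for a rigorous treatment). We call this overlap $I^\pm$ and write it out in Eq. (S6).

The branch point moves to $x_*=X(ia)$. With $a=M\cos\eta$, its distance from the real axis is
$$
d=M\Big(\frac{3\pi}2+\cos\eta+\frac{\eta}{\sin\eta}\Big). \tag{12}
$$
Below, $\langle\cdot\rangle$ denotes the angular average with weight $|{}_{-2}Y_{2m}|^2$.

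**Theorem 5 (Kerr).**

*(i) There is an $x_1$, depending only on $M$ and $a$, such that Gaussians with $x_0\ge x_1$ and $\nu>0$ obey*
$$
|I^\pm|\le Q\,\exp\!\Big[-\tfrac12\min\Big\{\alpha^2,\frac{(x_0-x_1)^2}{\sigma^2}\Big\}\Big],
$$
*where $Q$ is a polynomial in $|x_0|$, $\nu$, $\sigma$ and $\sigma^{-1}$.*

*(ii) If $E$ is holomorphic and decays exponentially in a strip $|{\rm Im}\,x|<b$ with $b>d$, then as $\nu\to\infty$*
$$
|I^\pm|=\sqrt{2\pi M\nu}\;a^2\langle\sin^2\theta\rangle\,e^{-\frac m2\eta\cot\eta}\,e^{-d\nu}\,\big[|E(x_*)|+O(1/\nu)\big]. \tag{13}
$$

*(iii) For every envelope,*
$$
\limsup_{|\nu|\to\infty}\frac1{|\nu|}\ln\big(|I^+|+|I^-|\big)\ge-d.
$$

Part (i) confirms the expectation of Ref. [4] for distant pulses. Parts (ii) and (iii) show that $d$ is the optimal rate. Since
$$
\partial_\eta d=M\cos\eta\,\frac{\sin\eta\cos\eta-\eta}{\sin^2\eta}<0,
$$
this rate increases with spin, from $2\pi M\approx6.28M$ to $(2+3\pi/2)M\approx6.71M$. It stays finite at extremality, where the inverse Hawking temperature diverges.

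***Physical implications.*** The tests of the Gaussian law in Ref. [4] use $x_0=100M$, $\sigma\le12M$ and $\alpha\le5.5$. They have $\sigma^2\nu\le66M$, below the threshold of about $106M$. Equation (7) therefore agrees with those results.

The situation changes near the BH. Equation (7) implies, for every width,
$$
\Phi\le\nu\,\max\big\{2\pi M,\ \tfrac12(x_0+2\pi M)\big\}. \tag{14}
$$
Take the fundamental QNM frequency, $M\nu\approx0.374$. A pulse centered on the light ring, $x_0\approx1.61M$, leaves the Gaussian regime at $\sigma\approx4.6M$, or $\alpha\approx1.7$. For any center with $0\le x_0\le2\pi M$, the exponential factor never falls below $e^{-2\pi M\nu}\approx0.095$. The Gaussian law would give $4\times10^{-6}$ at $\alpha=5$.

For pulses at the potential barrier, the exponential factor can thus account for only about one order of magnitude at the QNM frequency. Any further weakness must come from the prefactors, such as the absence of the far-zone enhancement $x_0^\ell$. A map from binary parameters to effective initial data would need to supply the position of the pulse as well as $\alpha$.

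***Conclusion.*** The Gaussian suppression of ringdown tails is one branch of the two-branch law (7). On the other branch, the tail is controlled by a complex singularity of the tortoise map. That singularity gives a Planck spectrum for wide pulses and an optimal decay rate valid for all envelopes, in both Schwarzschild and Kerr.

These results concern linear evolution of modulated Cauchy data with a fixed envelope. They do not exclude tuning an envelope to cancel the coefficients at one chosen frequency. Nonlinear tails and the mapping to binary mergers are not addressed.

---

# Supplemental Material

## I. Derivation of the two-term law

**The complex tortoise plane.** Since $dx/dr=r/(r-1)$, the function $x(r)$ is a Schwarz–Christoffel map from the upper half of the $r$ plane onto
$$
D=\{{\rm Im}\,x>0\}\setminus\{x_*-\rho:\rho\ge0\}.
$$
The intervals $(1,\infty)$, $(0,1)$ and $(-\infty,0)$ map to the real axis, the lower lip of the slit and the upper lip. The inverse is $r=1+\omega(x-1)$, with $\omega$ the Wright function [14]. We write $\bar D$ for the closure with the two lips kept distinct.

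Put $\rho=|x-x_*|$. There are three limiting regions:

- Near $r=0$, $x-x_*=-r^2/2+O(r^3)$, so $|r|\asymp\rho^{1/2}$.
- For $r\to\infty$, $|r|\asymp\rho$.
- For $r\to1$, $|r-1|\asymp e^{-\rho}$.

The polynomial $h$ has degree $\ell$ and vanishes at $r=0$, and $d/dx=(1-1/r)\,d/dr$. Checking the three regions gives, throughout $\bar D$,
$$
|h^{(j)}|\le CN(\rho)\rho^{-j}\quad(j=0,1,2),\qquad |V|\le C\rho^{-2}. \tag{S1}
$$

Continuing $r$ upward through the lower lip gives a second branch, the Lambert series
$$
r_H(x)=1+\sum_{n\ge1}\frac{(-n)^{n-1}}{n!}\,e^{n(x-1)}.
$$
It converges uniformly for ${\rm Re}\,x\le0$. There $|r_H|\le C\min(\rho^{1/2},1)$, so $|h(r_H)|\le CN(\rho)$.

**Exact decomposition.** Completing the square gives
$$
F(x)=e^{-\alpha^2/2}e^{-(x-z)^2/2\sigma^2},\qquad F(x_*+\zeta)=F(x_*)\,e^{p\zeta-\zeta^2/2\sigma^2}.
$$
Shift the contour in $I$ to the horizontal line through $z$. If $\sigma^2\nu>\pi$, it catches on the slit. Writing $\delta h=h(r)-h(r_H)$ at $x=x_*+\zeta$, we obtain
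$$
I=e^{-\alpha^2/2}\int_{\mathbb R}h|_{z+y}\,e^{-y^2/2\sigma^2}dy+\Theta(\sigma^2\nu-\pi)\,F(x_*)\int_0^{-\infty}\delta h\;e^{p\zeta-\zeta^2/2\sigma^2}d\zeta. \tag{S2}
$$

**First term.** Let $R=\sigma\Lambda$. We claim that
$$
\big|h|_{z+y}-h|_z-y\,h'|_z\big|\le CN(R)\Big[\frac{y^2}{R^2}+\frac{|y|^\ell}{R^\ell}\Big].
$$
For $|y|\le R/2$ this is Taylor's theorem with Eq. (S1). For $|y|>R/2$, bound the three terms separately, using $\rho\le3|y|$ and
$$
N(\lambda\rho)\le(1+\lambda)^\ell N(\rho). \tag{S3}
$$
The term linear in $y$ integrates to zero. The Gaussian average of the bound is at most $CN(R)(\Lambda^{-2}+\Lambda^{-\ell})$, which proves the estimate on $\epsilon_1$.

**Second term.** Here $0<\arg p\le\pi/2$. In the sector $3\pi/4\le\arg\zeta\le\pi$, both $|e^{p\zeta}|$ and $|e^{-\zeta^2/2\sigma^2}|$ are at most one. In every direction at least one of them decays. We may therefore rotate the contour to the ray $\arg\zeta=3\pi/4$, on which
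$$
|e^{p\zeta}|\le e^{-|p|\rho/\sqrt2},\qquad |e^{-\zeta^2/2\sigma^2}-1|\le\frac{\rho^2}{2\sigma^2}.
$$
By Eq. (S3) and $\Lambda=\sigma|p|$, dropping the Gaussian factor costs at most
$$
\frac{C}{\sigma^2}\int_0^\infty N(\rho)\,\rho^2e^{-|p|\rho/\sqrt2}\,d\rho\le\frac{C}{\Lambda^2|p|}N(1/|p|).
$$

The remaining integral $\int\delta h\,e^{p\zeta}d\zeta$ is holomorphic for $-\pi/4<\arg p<3\pi/4$. It suffices to evaluate it for $p>0$, where the ray can be rotated back onto the slit. Along the two lips, $\zeta=r+\ln(1-r)$ and $r$ runs from $1$ to $-\infty$. With $y=1-r$, the monomial $r^n$ contributes
$$
e^p\int_0^\infty(1-y)^{n+1}y^{p-1}e^{-py}\,dy=e^pp^{-p}\,\Gamma(p)\sum_j\binom{n+1}{j}\frac{(p)_j}{(-p)^j}.
$$
Summing over $n$ gives $H_\ell(p)$ and proves Eq. (6).

For $\ell=2$, the function $3r(r-1)$ has no zero in ${\rm Re}\,z\ge0$ other than $x_*$, so $|h(r(z))|\asymp N(R)$. Likewise $H_2$ has no zero in the closed first quadrant. It behaves as $-6p^{-3}$ at small $p$ and as $-3\sqrt{2\pi}\,p^{-3/2}$ at large $p$. Hence $|H_2|\asymp|p|^{-1}N(1/|p|)$, which gives the relative errors. ∎

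## II. Suppression of the full tail

We first show that, for $x\in\bar D$ and complex $|s|\le s_0$,
$$
|\psi(x,s)|\le C\rho^{-1/2}(1+\rho)^{k+1}e^{|s|\rho} \tag{S4}
$$
for some fixed $k$.

At $r=0$ the radial equation has a regular singular point with exponents $3$ and $-1$. Thus $|\psi|\le C/|r|\le C\rho^{-1/2}$ for $\rho\le1$, uniformly in $s$. On $\rho=1$, both $\psi$ and $\psi'$ are bounded by compactness.

The domain $\bar D$ is star-shaped about $x_*$. Along each ray from $x_*$, Eq. (S1) gives
$$
|\partial_\rho^2\psi|\le(|s|^2+C\rho^{-2})|\psi|.
$$
If $k(k-1)\ge C$, the function $g=\rho^ke^{|s|\rho}$ satisfies $\partial_\rho^2g\ge(|s|^2+C\rho^{-2})g$. Comparison of the two Volterra equations starting at $\rho=1$ bounds $|\psi|$ by a multiple of $g$. This proves Eq. (S4).

Now deform the contour in $\mathcal M(s)$ as in Eq. (S2). The singularity $\rho^{-1/2}$ is integrable, and $F'=-(x-z)F/\sigma^2$. On the two parts of the contour we have:

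- On the line $x=z+y$, $\rho\le R+|y|$ and $|F|=e^{-\alpha^2/2}e^{-y^2/2\sigma^2}$.
- On the lips $x=x_*-y$, $|x-z|\le R+y$ and, because $x_0\ge0$, $|F|\le|F(x_*)|\,e^{-y^2/2\sigma^2}$.

The lips contribute only when $\sigma^2\nu>\pi$, and then $|F(x_*)|\le e^{-\Phi}$. Also $e^{-\alpha^2/2}\le e^{-\Phi}$ in all cases. Using $|s||y|\le|s|^2\sigma^2+y^2/4\sigma^2$ and integrating over $y$ yields
$$
|\mathcal M(s)|\le CP^{n}\,e^{-\Phi}\,e^{|s|R+|s|^2\sigma^2}. \tag{S5}
$$
The case $\sigma^2\nu=\pi$ follows by continuity.

Insert Eq. (S5) into Eq. (2), with $|\varrho|\le Cs^{2\ell+2}$ and $s^2\le s\,s_0$. This gives Eq. (9). Cauchy's estimate on the circle $|s|=(R+\sigma+1/s_0)^{-1}$ bounds $I$ and $J$, after increasing $n$ by one. ∎

## III. Generality of the limit

The constant phase $e^{-i\nu x_0}$ does not affect any modulus, so we omit it from here on when $x_0$ plays no role.

**Proof of Theorem 3.** On the real axis, $h^{(j)}=O((1+|x|)^{\ell-j})$. Integrating by parts $n=\ell+2$ times,
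$$
I=\Big(\frac i\nu\Big)^n\sum_{j=0}^n\binom nj\sigma^{-j}\int h^{(n-j)}(x)\,\mathcal E^{(j)}(x/\sigma)\,e^{i\nu x}dx.
$$
Each term with $j\ge1$ is $O(\sigma^{-1}\ln\sigma)$. Since $h^{(n)}$ is integrable, the $j=0$ term tends to $\mathcal E(0)$ times a constant independent of $\mathcal E$.

Theorem 1 with $x_0=0$ identifies this constant as $e^{-\pi\nu}H_\ell(i\nu)$. Equation (10) follows from
$$
|(i\nu)^{-i\nu}|^2=e^{\pi\nu},\qquad |\Gamma(i\nu)|^2=\frac{\pi}{\nu\sinh\pi\nu}.\qquad∎
$$

**Proof of Theorem 4.** Suppose Eq. (11) fails. The polynomial $w$ has no zero outside the horizon, because $w''=Vw$ with $V>0$ and $w'\to0$ at the horizon. By Eq. (4), $I$ and $J$ are then $O(e^{-b\nu})$ for some $b>\pi$.

These moments are the Fourier transforms of the real functions
$$
u_1=w'E,\qquad u_2=(w-w_1')E,
$$
so they decay at the same rate for $\nu\to-\infty$. By Fourier inversion, as in the Paley–Wiener theorem, $u_1$ and $u_2$ extend holomorphically to $|{\rm Im}\,x|<b$. Since $u_1\not\equiv0$, the ratio $u_2/u_1$ is meromorphic at $x_*$.

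This ratio does not depend on the envelope. The function $w_1$ solves the static equation with $w_1\sim w_Hx$ at the horizon. Its Wronskian with $w$ is therefore $w_H^2$, so $w_1=w\chi$ with $\chi'=w_H^2/w^2$. Hence
$$
\frac{u_2}{u_1}=\frac{w}{w'}-\frac{w_H^2}{ww'}-\chi,\qquad \frac{d\chi}{dr}=\frac{w_H^2\,r}{(r-1)\,w^2}.
$$

The rational function $d\chi/dr$ has residue $1$ at $r=1$ and no residue at infinity. It has no residue at the nonzero roots of $w$ either, because these are ordinary points of the differential equation, where $w_1$ is single valued. Its residue at $r=0$ must then be $-1$.

Consequently, near $r=0$,
$$
u_2/u_1=\ln r+(\text{a meromorphic function of }r).
$$
But $x(r)$ is holomorphic at $r=0$, so a meromorphic function of $x$ is meromorphic in $r$. This is a contradiction, and Eq. (11) follows. For Gaussians, Theorem 2 supplies the matching upper bound. ∎

## IV. Kerr tail moments

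**The overlap.** The branch-cut contribution of each mode to the Green's function factorizes into $R^{\rm in}(r)$, $\Delta^{-2}(r')R^{\rm in}(r')$, two spheroidal harmonics and a function of frequency. It decays as $t^{-2\ell-3}$ at fixed radius [7]. The $t^{-7}$ term thus involves only the static $\ell=2$ solution, which is [6]
$$
R^{\rm in}=\Delta^2e^{i\varphi},\qquad \varphi=\frac{am}{r_+-r_-}\ln\frac{r-r_+}{r-r_-}.
$$

Write the time-derivative terms of the Teukolsky equation as $A\,\partial_t^2\Psi+B\,\partial_t\Psi$. At zero frequency the data act as the source $A\,\partial_t\Psi+B\,\Psi$ at $t=0$. Projecting on ${}_{-2}Y_{2m}$ and integrating against $e^{i\varphi}dr$ gives
$$
I^\pm=\int(\pm UF'+WF)\,dx, \tag{S6}
$$
$$
U=\frac{e^{i\varphi}}{r^2+a^2}\Big[(r^2+a^2)^2-a^2\langle\sin^2\theta\rangle\Delta\Big],
$$
$$
W=\frac{4e^{i\varphi}}{r^2+a^2}\Big[iMamr+M(r^2-a^2)-\big(r+ia\langle\cos\theta\rangle\big)\Delta\Big].
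$$

**Continuation of $r(x)$.** Along vertical lines, with $y={\rm Im}\,x$,
$$
\frac{dr}{dy}=\frac{i\Delta}{r^2+a^2}.
$$
The right-hand side is bounded at large $r$, and $r_\pm$ are fixed points. Continuation can therefore fail only by reaching $\pm ia$. The function ${\rm Re}\,X$ is single valued and conserved by this flow, and it equals ${\rm Re}\,x_*$ at both points. Hence $r(x)$ is holomorphic on each side of the line ${\rm Re}\,x={\rm Re}\,x_*$.

On that line the orbit must reach $\pm ia$. Otherwise $r(x)$ would be a nonconstant entire function omitting $r_+$ and $r_-$, contrary to Picard's theorem. The orbit starts upward from the real axis. It cannot return to the axis first, since reflection symmetry would then make it periodic. It therefore arrives at $ia$ through the upper half plane, at height ${\rm Im}\,X(ia)$ computed with principal logarithms.

Now use
$$
r_\pm=M(1\pm\sin\eta),\qquad \arg(ia-r_\pm)=\frac{3\pi}4\pm\frac\eta2 .
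$$
These give Eq. (12) and $|e^{i\varphi(ia)}|=e^{-\frac m2\eta\cot\eta}$. Also $d^2X/dr^2=-1/M$ at $r=ia$, so $x_*$ is a square-root branch point.

In horizontal strips of bounded height, $r\to r_+$ at the left end and $r=x+O(\ln|x|)$ at the right end. At both ends $\varphi'=am/(r^2+a^2)$ is bounded, so $e^{i\varphi}$ is bounded and $U$, $W$ grow at most polynomially.

**Proof of (i).** Take $x_1$ large. For ${\rm Re}\,x\ge x_1$, the map $r\mapsto x+r-X(r)$ is a contraction of the disk $|r-x|\le|x|/2$. Thus $r=x+O(\ln|x|)$ in this entire half plane, and $U$, $W$ are polynomially bounded there.

Integrate along the real axis up to $x_1$, then vertically to $x_1+i\sigma^2\nu$, then horizontally. On the first two pieces $|F|\le e^{-(x_0-x_1)^2/2\sigma^2}$. On the third $|F|\le e^{-\alpha^2/2}$. Both infinite pieces have additional Gaussian decay, and the bound follows.

**Proof of (ii).** For small $\delta>0$, shift the contour to ${\rm Im}\,x=d+\delta$, passing around the vertical slit from $x_*$ to $x_*+i\delta$. The horizontal pieces are $O(\nu e^{-(d+\delta)\nu})$.

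In the $r$ plane, the two sides of the slit join into a steepest-descent path through the simple saddle $r=ia$ of $e^{i\nu X(r)}$. The forms $U\,dx$ and $W\,dx$ are holomorphic there, and at the saddle
$$
U\,dx=-a^2\langle\sin^2\theta\rangle\,e^{i\varphi(ia)}\,dr .
$$
The leading term comes from $F'=(i\nu E+E')e^{i\nu x}$. Laplace's method contributes $\sqrt{2\pi M/\nu}$, which gives Eq. (13). Since $I^\pm_m(-\nu)=\overline{I^\pm_{-m}(\nu)}$, the same rate holds for $\nu\to-\infty$.

**Proof of (iii).** Suppose $I^\pm=O(e^{-b|\nu|})$ with $b>d$. Their sum and difference are the Fourier transforms of $2WE$ and $-2U'E$. As in Sec. III, the ratio $\mathcal R=U'/W$ is then meromorphic in $x$ at $x_*$.

The phase $e^{i\varphi}$ cancels, so $\mathcal R$ is a rational function of $r$. It is not constant, because at $r=ia$ the function $U'$ has a triple pole while $W$ has at most a simple one.

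Near $ia$, let $\tilde r(r)\not\equiv r$ be the second solution of $X(\tilde r)=X(r)$. Meromorphy in $x$ gives $\mathcal R(\tilde r)=\mathcal R(r)$, so $r$ and $\tilde r$ are meromorphic functions on a compact Riemann surface. Differentiating $X(\tilde r)=X(r)$ gives
$$
d(\tilde r-r)=\frac{2M}{r_+-r_-}\Big[r_+\,d\ln\frac{r-r_+}{\tilde r-r_+}-r_-\,d\ln\frac{r-r_-}{\tilde r-r_-}\Big].
$$
The right-hand side has only simple poles. A pole of $\tilde r-r$ would produce a pole of order at least two on the left. Hence $\tilde r-r$ has no poles and is constant. It vanishes at $r=ia$, so $\tilde r\equiv r$, a contradiction. ∎
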